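\documentclass[preprint,aps,prb,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{FULL CAUSAL BULK VISCOUS COSMOLOGIES WITH TIME-VARYING CONSTANTS: UNIQUENESS WITHOUT THE PROPORTIONALITY HYPOTHESIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider flat Friedmann-Robertson-Walker models with a full causal bulk viscous fluid, $\xi\propto\rho^{\gamma}$, $0\leq\gamma<1$, and variable $G$, $c$ and $\Lambda$. The power-law solution of this model is known to be unique if the viscous pressure $\Pi$ is assumed proportional to the energy density $\rho$. We remove that assumption. For a class of functions $G(t)$ and $c(t)$ defined by inequalities alone, we prove that at most one solution starts from a big bang, expands forever and obeys $|\Pi|\leq\rho/2$. It exists when the viscosity is small, and every ever-expanding solution obeying the bound approaches it. When $G$ and $c$ are powers of time, $\Pi\propto\rho$ follows as a consequence. For such $G$ and $c$, explicit Lyapunov functions give convergence to a power law in the whole range $\sup|\Pi|/(\rho+p)<1$, and uniqueness for $\gamma\leq1/2$, provided that $c$ does not decrease or $G/c^{4}$ does not increase. For every $\gamma>1/2$ and $p<\rho$, uniqueness fails in this wider range, and an arbitrarily slow decrease of $c$ allows solutions in which $\Pi/\rho$ oscillates periodically in $\ln t$.
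\end{abstract}

\maketitle

\section{Introduction}

The idea that the constants of gravitation may change with cosmic time goes back to Dirac\cite{Dirac}. Any such change should matter most in the early Universe, where the cosmic fluid may also be out of equilibrium. In an isotropic model the only dissipative stress is the bulk viscous pressure $\Pi$. Eckart's theory\cite{Eckart} ties $\Pi$ algebraically to the expansion, at the price of acausal signals and unstable equilibria. In the theory of Israel and Stewart\cite{IS,Maartens}, $\Pi$ is an independent variable with its own evolution equation.

For constant $G$ and $c$ the resulting cosmologies have been studied in detail. Chimento and Jakubi\cite{CJ} integrated the flat model with $\xi\propto\rho^{1/2}$ and examined stability for other exponents. Phase-space\cite{CHM}, renormalization group\cite{RG} and factorization\cite{CB} methods have also been applied.

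With variable ``constants'' the equations have been solved by adding an algebraic hypothesis. Arbab and Beesham\cite{AB} found power-law and inflationary solutions. Mak, Belinch\'on and Harko\cite{MBH} imposed $\Lambda\propto H^{2}$ and integrated the equations for special exponents. Belinch\'on, Harko and Mak\cite{BHM} imposed $\Pi=\varkappa\rho$, as suggested by dimensional analysis. Belinch\'on and Chakrabarty\cite{BC} extended this approach to variable $c$. They obtained
\begin{equation}
\rho\propto t^{-1/(1-\gamma)},\qquad H\propto t^{-1},\qquad G/c^{2}\propto t^{-2+1/(1-\gamma)},\label{BCsol}
\end{equation}
and concluded from a Lie group analysis that the hypothesis $\Pi=\varkappa\rho$ admits no other solution. Later work on Bianchi I models\cite{B04} and on the contribution of $\dot c$ to the curvature\cite{B05} retains the same hypothesis.

These uniqueness statements fix in advance the very degree of freedom that distinguishes the causal theory. They say nothing about solutions in which $\Pi/\rho$ varies. Here we prescribe $G(t)$ and $c(t)$, leave $\Pi$ free, and prove the following.

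\begin{enumerate}
\item Suppose that $G/c^{2}$ lies between two positive multiples of the power in (\ref{BCsol}), and that $1+t\dot c/c$ lies between two positive constants. Then at most one ever-expanding solution has a big bang at $t=0$ and obeys $|\Pi|\leq\rho/2$. It exists for small viscosity, and all ever-expanding solutions obeying the bound approach it. The bound contains the near-equilibrium regime $|\Pi|\ll p$ for which the theory is derived.

\item If $G$ and $c$ are powers of $t$, this solution is (\ref{BCsol}). Thus the hypothesis of Ref.~\onlinecite{BC} can be deduced from an inequality.

\item For such powers, the bound can be relaxed to $\sup|\Pi|/(\rho+p)<1$ if $c$ does not decrease or $G/c^{4}$ does not increase. Convergence to a power law then holds for all $\gamma$, and uniqueness holds for $\gamma\leq1/2$.

\item For $\gamma>1/2$ and a non-stiff fluid, the same $G$ and $c$ can support two power laws. If $c$ is allowed to decrease, however slowly, there are also log-periodic solutions.
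\end{enumerate}

The tools are classical: Wa\.zewski's shooting argument\cite{Hartman}, comparison for cooperative systems\cite{Smith}, a counting of sign changes in the spirit of Smillie\cite{Smillie}, Lyapunov functions modelled on the passivity and Popov constructions of control theory\cite{Khalil}, and Hopf's theorem\cite{MM}. To our knowledge, the cooperative form of the equations and the Lyapunov functions found below are new.

Section \ref{M} reduces the field equations. Section \ref{H} states the hypotheses, lists the power laws and bounds the dimensionless variables. Existence is proved in section \ref{EX} and uniqueness in section \ref{COMP}. Section \ref{REL} treats large viscous pressures, and section \ref{CON} collects the conclusions.

\section{The Model\label{M}}

We use the line element $ds^{2}=c^{2}dt^{2}-f^{2}(t)\,d\mathbf{x}^{2}$ and write $H=\dot f/f$. With a conserved energy-momentum tensor, the equations are\cite{BC,B05}
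\begin{gather}
3H^{2}=\frac{8\pi G}{c^{2}}\rho+\Lambda c^{2},\label{fried}\\
\dot\rho+3H(\rho+p+\Pi)=0,\label{cons}\\
\frac{\dot\Lambda c^{4}}{8\pi G}+\rho\frac{\dot G}{G}-4\rho\frac{\dot c}{c}=0,\label{bianchi}\\
\tau\dot\Pi+\Pi=-3\xi H-\frac{\tau\Pi}{2}\left(3H+\frac{\dot\tau}{\tau}-\frac{\dot\xi}{\xi}-\frac{\dot T}{T}\right).\label{IS}
\end{gather}
They are closed by the usual laws\cite{Maartens}
\begin{equation}
p=\omega\rho,\qquad \xi=k\rho^{\gamma},\qquad \tau=\xi/\rho,\qquad T\propto\rho^{\omega/(1+\omega)},
\end{equation}
with $0\leq\omega\leq1$, $k>0$ and $0\leq\gamma<1$.

Divide (\ref{fried}) by $c^{2}$, differentiate, and use (\ref{cons}) and (\ref{bianchi}). For $H\neq0$ this gives
\begin{equation}
\dot H-\frac{\dot c}{c}H=-\frac{4\pi G}{c^{2}}(\rho+p+\Pi),\label{ray}
\end{equation}
which is the acceleration equation of Ref.~\onlinecite{B05}. Ref.~\onlinecite{BC} determines the ``constants'' from (\ref{fried}) and (\ref{bianchi}), but it also lists (\ref{ray}) without the term in $\dot c$. Imposing that version as well forces $\dot c=0$. Constant $c$ is covered by Results A, B and C below, so they apply on either reading.

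We introduce
\begin{gather}
s=1-\gamma\in(0,1],\qquad \Gamma=1+\omega\in[1,2],\qquad \theta=3H,\qquad K=\frac{12\pi G}{c^{2}},\nonumber\\
u=-\frac{\Pi}{\rho},\qquad x=\Gamma-u,\qquad \varphi(u)=1-\frac{u^{2}}{2\Gamma}.
\end{gather}
The bracket in (\ref{IS}) equals $\theta+(2-1/\Gamma)\theta x$. Hence $\dot u+u/\tau=\theta[1-u/2+ux/(2\Gamma)]=\theta\varphi$, and the model becomes
\begin{equation}
\frac{d}{dt}\frac{\theta}{c}=-\frac{K}{c}\rho x,\qquad
\dot\rho=-\theta\rho x,\qquad
\dot u=\theta\varphi(u)-\frac{u\rho^{s}}{k}.\label{sys}
\end{equation}
Conversely, a solution of (\ref{sys}) satisfies (\ref{cons})--(\ref{IS}) once $\Lambda$ is defined by (\ref{fried}). The functions $G$ and $c$ are therefore free data. We take them positive and of class $C^{1}$ on $(0,\infty)$.

\section{Hypotheses and dimensionless equations\label{H}}

\subsection{Dimensional considerations}

The state of the model is described by the dimensionless monomials $u$, $h=\theta t$ and $y=t/\tau=t\rho^{s}/k$. The ``constants'' enter through
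\begin{equation}
m(t)=1+\frac{t\dot c}{c},\qquad A(t)=k^{1/s}K\,t^{2-1/s}.
\end{equation}
With a prime denoting the derivative with respect to $\eta=\ln t$, the system (\ref{sys}) reads
\begin{equation}
h'=mh-Axy^{1/s},\qquad y'=y(1-shx),\qquad u'=h\varphi(u)-uy.\label{dim}
\end{equation}

Our only standing hypothesis on $G$ and $c$ is that, for all $t>0$,
\begin{equation}
0<m_{-}\leq m(t)\leq m_{+},\qquad 0<A_{-}\leq A(t)\leq A_{+}.\label{hyp}
\end{equation}
The functions $m$ and $A$ need not be monotonic, slowly varying or close to constants. They are constant exactly when $c\propto t^{m-1}$ and $G/c^{2}$ follows (\ref{BCsol}).

We call a solution \emph{admissible} if it is defined for all large $t$ and satisfies, on its interval of definition,
\begin{equation}
\rho>0,\qquad H>0,\qquad |u|\leq\bar u\quad\text{for some constant }\bar u<\Gamma .
\end{equation}
The last condition says that $\sup|\Pi|/(\rho+p)<1$. It implies $\varphi(u)\geq\varphi(\bar u)>0$, because $\Gamma\leq2$. A \emph{big bang solution} is an admissible solution on $(0,\infty)$ with $\rho\to\infty$ as $t\to0$.

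\subsection{The power-law solutions\label{PL}}

Let $\mathcal D=\{h>0,\ y>0,\ 0<u<\Gamma\}$. A point of $\mathcal D$ is a constant solution of (\ref{dim}) if and only if
\begin{equation}
h=\frac{1}{sx},\qquad y=\frac{\varphi}{sxu},\qquad
\frac{A}{m}=F(u)\equiv s^{1/s-1}x^{1/s-2}\left(\frac{u}{\varphi}\right)^{1/s}.\label{eq}
\end{equation}
Then $\Pi\propto\rho\propto t^{-1/s}$ and $f\propto t^{1/(3sx)}$. These are the solutions of Ref.~\onlinecite{BC}, with $\varkappa=-u$, and we call them power laws.

The following observation will be used several times.

(P) \emph{A solution that stays in a compact subset of $\mathcal D$ for all $\eta\in\mathbb R$ and has constant $u$ is a power law.}

Indeed, $y=h\varphi/u$ then gives $h'=h(1-sxh)$. The only solution of this logistic equation that stays away from $0$ and $\infty$ on the whole line is $h=1/(sx)$.

To count the power laws we compute
\begin{equation}
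s\frac{d\ln F}{du}=\frac1u+\frac{u}{\Gamma\varphi}-\frac{1-2s}{x}=\frac{D(u)}{2\Gamma ux\varphi},\qquad
D=x(2\Gamma+u^{2})-(1-2s)u(2\Gamma-u^{2}).\label{dF}
\end{equation}
If $s\geq1/2$, then $D>0$ and $F$ increases from $F(0)=0$. Its range is $(0,\infty)$ when $s>1/2$.

Now let $s<1/2$. The derivative $dD/du=-4\Gamma(1-s)+2\Gamma u-6su^{2}$ is affine in $s$. At $s=0$ it equals $2\Gamma(u-2)$, and at $s=1/2$ it equals $-3u^{2}+2\Gamma u-2\Gamma$. Both are negative on $(0,\Gamma)$. Thus $D$ decreases from $2\Gamma^{2}$ to $-(1-2s)\Gamma^{2}(2-\Gamma)$. For $\omega=1$ the function $F$ is again increasing. For $\omega<1$ it rises to a single maximum at some $u_{f}$ and returns to $0$ at $u=\Gamma$.

Consequently, given $G$ and $c$ support at most one power law if $\gamma\leq1/2$ or $\omega=1$. If $\gamma>1/2$ and $\omega<1$, they support two, one or none according as the constant $A/m$ is smaller than, equal to or larger than $F(u_{f})$.

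\subsection{Bounds on the monomials\label{BD}}

Dimensional analysis takes for granted that the monomials are of order one. We now prove this for admissible solutions. Put $x_{\pm}=\Gamma\pm\bar u$, $z=A_{+}y^{1/s}$, $\alpha=A/A_{+}$ and $\alpha_{-}=A_{-}/A_{+}$. Then
\begin{equation}
h'=mh-\alpha xz,\qquad z'=z\left(\frac1s-hx\right),\qquad \alpha_{-}\leq\alpha\leq1,\quad x_{-}\leq x\leq x_{+}.
\end{equation}
We first exhibit two kinds of region that an admissible solution cannot enter.

For $\ell>0$ let
\begin{equation}
M(\ell)=\frac{2(m_{+}+\ell x_{+})}{\alpha_{-}x_{-}},\qquad \mathcal R_{-}(\ell)=\{0<h\leq\ell,\ z\geq M(\ell)h\}.
\end{equation}
In this region $h'<0$ and
\begin{equation}
\left(\frac zh\right)'=\frac zh\left(\frac1s-m-hx+\alpha x\frac zh\right)\geq\frac{\alpha_{-}x_{-}}{2}\left(\frac zh\right)^{2}.\label{left}
\end{equation}
An admissible solution entering $\mathcal R_{-}(\ell)$ would stay there, and $z/h$ would diverge at a finite $\eta$. This is impossible. Taking for $\ell$ the current value of $h$, we find that at all times
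\begin{equation}
z<h\,M(h).\label{quad}
\end{equation}

Next fix $N>\max\{1,2/(sm_{-})\}$ and define
\begin{equation}
h_{a}=\frac{2}{sx_{-}},\quad M_{a}=M(h_{a}),\quad z_{+}=M_{a}h_{a},\quad h_{b}=\frac{2x_{+}z_{+}}{m_{-}},\quad \hat h(z)=h_{b}\left(\frac{z}{z_{+}}\right)^{1/N}.
\end{equation}
We have $h_{b}>h_{a}$, and we define $z_{-}<z_{+}$ by $\hat h(z_{-})=1/(2sx_{+})$. In the region $\mathcal R_{+}=\{z\leq z_{+},\ h\geq\hat h(z)\}$ we have $z/h\leq m_{-}/(2x_{+})$. Therefore
\begin{equation}
(\ln h)'\geq\frac{m_{-}}{2},\qquad \left(\ln\frac{h}{\hat h(z)}\right)'\geq\frac{m_{-}}{2}-\frac{1}{sN}>0,\label{right}
\end{equation}
while $z'<0$ on the edge $z=z_{+}$. An admissible solution entering $\mathcal R_{+}$ would stay there, with $h\to\infty$ and $y$ bounded. Then $u'\geq h\varphi(\bar u)-\bar uy\to\infty$, which is again impossible.

Outside $\mathcal R_{-}(h_{a})\cup\mathcal R_{+}$ we have the implications
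\begin{equation}
z\geq z_{+}\ \Rightarrow\ h>h_{a}\ \Rightarrow\ z'\leq-\frac{x_{-}hz}{2}\leq-\frac zs,\qquad
z\leq z_{-}\ \Rightarrow\ h<\hat h(z)\ \Rightarrow\ z'\geq\frac{z}{2s}.\label{vert}
\end{equation}
Hence every admissible solution eventually enters, and then remains in, the compact set
\begin{equation}
\mathcal B=\{z_{-}\leq z\leq z_{+},\ \ z/M_{a}\leq h\leq\hat h(z)\}.
\end{equation}

A big bang solution lies in $\mathcal B$ at all times. To see this, suppose first that $z>z_{+}$ at some time. By (\ref{vert}) the same holds at all earlier times. There (\ref{quad}) gives $h\geq C\sqrt z$ with $C>0$, so $(z^{-1/2})'\geq Cx_{-}/4$. Thus $z^{-1/2}$ would vanish at a finite earlier $\eta$, which is excluded. Suppose instead that $z<z_{-}$ at some time. Then $z$, and with it $h<\hat h(z)$, decays exponentially as $\eta\to-\infty$. Since $(\ln\rho)'=-hx$, the density would stay bounded as $t\to0$, which is also excluded.

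Finally, $h$ is bounded below and $y$ is bounded above in $\mathcal B$. Hence there is $u_{0}>0$ such that $u'$ exceeds a positive constant whenever $-\bar u\leq u\leq u_{0}$. It follows that $u\geq u_{0}$ at late times. For a big bang solution this holds at all times, since otherwise $u$ would fall below $-\bar u$ in the past.

We have shown that \emph{every admissible solution stays in a compact subset of $\mathcal D$ for large $t$, and every big bang solution does so for all $t>0$.} Since $m\geq m_{-}$ implies $ct\to\infty$, we also have
\begin{equation}
\frac{\theta}{c}=\frac{h}{ct}\to0,\qquad\text{so that}\qquad \frac{\theta}{c}=\int_{t}^{\infty}\frac{K}{c}\rho x\,dt .\label{tail}
\end{equation}

\section{Shooting method\label{EX}}

Fix $\bar u\in[1/2,\Gamma)$. The set $\mathcal B$ depends on $A_{\pm}$ only through their ratio. Suppose that
\begin{equation}
A_{+}<z_{-}(2h_{b})^{-1/s}.\label{small}
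\end{equation}
For given $G$ and $c$ this holds when the viscosity constant $k$ is small enough. In $\mathcal B$ we then have $y\geq(z_{-}/A_{+})^{s}>2h_{b}$. Hence $u'\leq h_{b}-y/2$ is bounded above by a negative constant wherever $u\geq1/2$. As in the last step of section \ref{BD}, an admissible solution with $|u|\leq\bar u$ then obeys $u\leq1/2$ at late times. A big bang solution with $|u|\leq\bar u$ obeys it at all times.

Consider the box $\mathcal B\times\{0\leq u\leq1/2\}$. The flow points strictly inwards on the faces $z=z_{\pm}$, $u=0$ and $u=1/2$. By (\ref{left}) and (\ref{right}) it points strictly outwards on the faces $h=z/M_{a}$ and $h=\hat h(z)$. These two faces are disjoint, because $m_{-}/(2x_{+})<M_{a}$.

Choose an initial time $\eta_{0}$ and interior values of $z$ and $u$, and let the initial value of $h$ run over $[z/M_{a},\hat h(z)]$. The values for which the solution leaves through the first face form a relatively open set, since the crossing is transversal. The same is true for the second face. The two sets are disjoint and each contains an endpoint, so they cannot cover the interval. Hence some solution stays in the box for all $\eta\geq\eta_{0}$.

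Take one such solution for each $\eta_{0}=-1,-2,\ldots$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a solution that lies in the box for all $\eta\in\mathbb R$. Since $z\geq z_{-}$, its density is at least a positive multiple of $t^{-1/s}$. Thus \emph{under (\ref{small}) there is a big bang solution with $-\rho/2\leq\Pi<0$.}

\section{Comparison method\label{COMP}}

No smallness of $k$ is assumed in this section. The key step is to find a combination of $\rho$ and $\Pi$ whose evolution does not involve $H$. Define
\begin{equation}
\chi(u)=\int_{0}^{u}\frac{x}{\varphi}\,du,\qquad \Psi=\ln\rho+\chi(u),\qquad B(u)=\frac{ux}{k\varphi}e^{-s\chi(u)}.
\end{equation}
From (\ref{sys}) we get
\begin{equation}
\dot\Psi=-B(u)e^{s\Psi},\qquad
ux\varphi\,\frac{d\ln B}{du}=\Gamma-2u+\frac{u^{2}}{2}-su(\Gamma-u)^{2}.\label{dB}
\end{equation}
The last expression decreases with $s$ and is concave in $\Gamma$. It is therefore at least the smaller of its values at $s=1$, $\Gamma=1$ and at $s=1$, $\Gamma=2$. These are
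\[
(1-2u)\left(1-u+\tfrac12u^{2}\right)\qquad\text{and}\qquad \tfrac12(1-2u)(2-u)^{2}.
\]
Hence $B$ is strictly increasing on $[0,1/2]$ for all $\omega$ and $\gamma$. So is $F$, because $s\,d\ln F/du=d\ln B/du+2s/x+sx/\varphi$.

Take two distinct admissible solutions for the same $G$ and $c$. We work on an interval, unbounded above, on which $0<u_{1},u_{2}\leq1/2$. Put
\begin{equation}
a=\frac{\theta_{1}-\theta_{2}}{c},\qquad b=\chi(u_{1})-\chi(u_{2}),\qquad d=\Psi_{2}-\Psi_{1},
\end{equation}
so that $b+d=\ln(\rho_{2}/\rho_{1})$. The quantity $\rho x=xe^{\Psi-\chi}$ increases with $\Psi$ and decreases with $\chi$. The mean value theorem in integral form gives
\begin{align}
\dot a&=\frac Kc(\rho_{2}x_{2}-\rho_{1}x_{1})=\kappa_{1}b+\kappa_{2}d,\label{ea}\\
\dot d&=B(u_{1})e^{s\Psi_{1}}-B(u_{2})e^{s\Psi_{2}}=\kappa_{3}b-\kappa_{4}d,\label{ed}\\
\dot b+\dot d&=\theta_{1}x_{1}-\theta_{2}x_{2}=\kappa_{5}a-\kappa_{6}b.\label{eb}
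\end{align}
Here $\kappa_{1},\kappa_{2}>0$ and
\[
\kappa_{3}=e^{s\Psi_{1}}\frac{B(u_{1})-B(u_{2})}{b},\quad
\kappa_{4}=B(u_{2})\frac{e^{s\Psi_{2}}-e^{s\Psi_{1}}}{d},\quad
\kappa_{5}=cx_{1},\quad \kappa_{6}=\theta_{2}\frac{u_{1}-u_{2}}{b},
\]
with the quotients extended by continuity. All coefficients are continuous and positive, except that $\kappa_{3}$ may vanish where $b=0$. Exchanging the two solutions reverses the signs of $a$, $b$ and $d$. We proceed in three steps.

\begin{enumerate}
\item \emph{At no time are $a$, $b$, $d$ all $\geq0$, or all $\leq0$.}

We have $\dot b=\kappa_{5}a-(\kappa_{3}+\kappa_{6})b+\kappa_{4}d$. The linear system for $(a,b,d)$ therefore has nonnegative off-diagonal coefficients, and such a system preserves the closed positive octant\cite{Smith}. In that octant $a\geq0$ and $\dot a\geq0$, while $a\to0$ by (\ref{tail}). So $a$ would vanish from then on, and (\ref{ea}) would give $b=d=0$. The two solutions would coincide.

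\item \emph{The function $d$ has at most one zero.}

At a zero of $d$, step 1 shows that $a$ and $b$ are nonzero and of opposite signs. Then $\dot d=\kappa_{3}b\neq0$, so the zeros are simple. Suppose that $t_{1}<t_{2}$ are consecutive zeros. We may assume that $d<0$ between them. Then $b(t_{1})<0<b(t_{2})$, and hence $a(t_{1})>0>a(t_{2})$.

Let $t_{3}$ be the last zero of $a$ before $t_{2}$. On $[t_{3},t_{2}]$ we have $a\leq0$ and $d\leq0$, so $b>0$ by step 1, and thus $x_{1}<x_{2}$. Since $\dot a(t_{3})\leq0$, eq.~(\ref{ea}) gives $\rho_{2}x_{2}\leq\rho_{1}x_{1}$ at $t_{3}$. Therefore $\rho_{2}<\rho_{1}$, that is, $b+d<0$ at $t_{3}$. By (\ref{eb}), $b+d$ decreases on $[t_{3},t_{2}]$. This contradicts $b(t_{2})+d(t_{2})=b(t_{2})>0$.

\item \emph{Where $d\neq0$, the difference contracts.}

We now restrict to times at which both solutions lie in the compact sets of section \ref{BD}. There $te^{s\Psi}=kye^{s\chi}$, $B(u)$ and $h$ lie between positive constants. Hence $t\kappa_{3}\leq C$, $t\kappa_{4}\geq\delta$ and $t\kappa_{6}\geq\delta$ for some $C,\delta>0$. Choose $\lambda\in(0,1)$ so close to $1$ that $\lambda\delta-(1-\lambda)C\geq\lambda\nu$, where $\nu=(1-\lambda)\delta$.

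On an interval where $d>0$, put $L=d+\lambda\max(b,0)$. This function is locally Lipschitz. Where $b>0$, step 1 gives $a<0$. Writing $L=(1-\lambda)d+\lambda(b+d)$, we obtain
\[
t\dot L\leq-(1-\lambda)\delta d-[\lambda\delta-(1-\lambda)C]\,b\leq-\nu L .
\]
Almost everywhere on the set where $b\leq0$, we have $t\dot L=t\dot d\leq-\delta L$. Hence
\begin{equation}
t^{\nu}L(t)\ \text{ is nonincreasing.}\label{contr}
\end{equation}
\end{enumerate}

Suppose that both solutions are big bang solutions with $|u|\leq1/2$. Then the three steps apply on $(0,\infty)$. By step 2 we may assume that $d>0$ for all small $t$, and (\ref{contr}) gives $L\to\infty$ as $t\to0$. But $b$ and $b+d=s^{-1}\ln(y_{2}/y_{1})$ are bounded. This contradiction proves uniqueness.

Suppose next that the solutions are only admissible, with $|u|\leq1/2$ at late times. By step 2, $d$ has one sign for large $t$, and (\ref{contr}) gives $d\to0$. Now $d'=(yux/\varphi)_{1}-(yux/\varphi)_{2}$ has a bounded $\eta$-derivative, so $d'\to0$ by Barbalat's lemma\cite{Khalil}. Since $d'=te^{s\Psi_{1}}[B(u_{1})-e^{sd}B(u_{2})]$ and $B$ is strictly increasing, we get $u_{1}-u_{2}\to0$. Then $b\to0$ and $\rho_{1}/\rho_{2}\to1$. The integral in (\ref{tail}) finally gives $H_{1}/H_{2}\to1$.

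Together with section \ref{EX}, this proves our main result.

\medskip
\noindent\textbf{Result A.} \emph{Let $0\leq\omega\leq1$ and $0\leq\gamma<1$, and let $G$ and $c$ satisfy (\ref{hyp}). There is at most one big bang solution with $|\Pi|\leq\rho/2$. Any two admissible solutions obeying this bound at late times satisfy}
\begin{equation}
\frac{\rho_{1}}{\rho_{2}}\to1,\qquad \frac{H_{1}}{H_{2}}\to1,\qquad \frac{\Pi_{1}}{\rho_{1}}-\frac{\Pi_{2}}{\rho_{2}}\to0\qquad(t\to\infty).\label{asym}
\end{equation}
\emph{If $1/2\leq\bar u<1+\omega$ and (\ref{small}) holds, there is exactly one big bang solution with $|\Pi|\leq\bar u\rho$. Every admissible solution with $|\Pi|\leq\bar u\rho$ then approaches it in the sense of (\ref{asym}).}
\medskip

The hypothesis $\Pi\propto\rho$ can now be derived. Consider a big bang solution with $|u|\leq1/2$. If $u$ is constant, (P) and (\ref{eq}) give $A/m=F(u)\leq F(1/2)$. Conversely, if $A/m$ is a constant not exceeding $F(1/2)$, a power law with $u\leq1/2$ exists, and by uniqueness it is the given solution.

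If $A$ and $m$ are both constant, the system (\ref{dim}) is autonomous. Every translate in $\eta$ of the given solution is then another big bang solution with $|u|\leq1/2$. By uniqueness the solution equals all its translates, so it is a power law.

Lastly, suppose only that $A$ and $m$ have limits as $t\to\infty$, and take an admissible solution with $|u|\leq1/2$. By section \ref{BD}, any sequence of its late translates has a subsequence converging locally uniformly to a big bang solution of the limiting autonomous system, with $|u|\leq1/2$. This limit is a power law, and it is the same for every subsequence. We have obtained the following.

\medskip
\noindent\textbf{Result B.} \emph{Assume (\ref{hyp}). A big bang solution with $|\Pi|\leq\rho/2$ has constant $\Pi/\rho$ if and only if $A/m$ is a constant not exceeding $F(1/2)$. If $G$ and $c$ are powers of $t$, such a solution is necessarily the power law (\ref{eq}). If $A$ and $m$ merely converge as $t\to\infty$, then along every admissible solution with $|\Pi|\leq\rho/2$ the monomials $(h,y,u)$ converge to the corresponding values (\ref{eq}).}

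\section{Relaxing the hypotheses\label{REL}}

We now drop the bound $|\Pi|\leq\rho/2$ and consider all admissible solutions, for any $k$. The function $B$ need not be monotonic in this range, so a different method is required. We take $A$ and $m>0$ constant. Then
\begin{equation}
c\propto t^{\mu},\quad \frac{G}{c^{2}}\propto t^{\sigma_{0}},\quad \frac{G}{c^{4}}\propto t^{\sigma},\qquad
\mu=m-1,\quad \sigma_{0}=\frac1s-2,\quad \sigma=\sigma_{0}-2\mu=\frac1s-2m .
\end{equation}
By section \ref{BD} it is enough to study orbits that stay in a compact subset of $\mathcal D$ in the future. We call such orbits bounded.

Introduce a time $n$ by $dn=shx\,d\eta$. It is comparable to $\eta$ on bounded orbits, and we denote $d/dn$ by a subscript. Put
\begin{equation}
v=sh,\qquad X=\frac1x,\qquad \varepsilon=\frac yh,\qquad \Omega=\frac{Ay^{1/s}}{smh^{2}},\qquad \psi(u)=\frac{\varphi}{u}.
\end{equation}
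The function $X$ increases with $u$, and $\psi$ decreases. The equations (\ref{dim}) give
\begin{gather}
v_{n}=m(X-\Omega v),\qquad (\ln y)_{n}=\frac Xv-1,\qquad u_{n}=\frac{uX}{s}(\psi-\varepsilon),\label{n1}\\
(\ln\varepsilon)_{n}=m\Omega-1-\mu\frac Xv,\qquad (\ln\Omega)_{n}=\sigma\frac Xv+2m\Omega-\frac1s.\label{n2}
\end{gather}
At a power law, $\Omega=1$, $v=X$ and $\varepsilon=\psi$.

If $\sigma=0$, then $(\ln\Omega)_{n}=2m(\Omega-1)$, so $\Omega\equiv1$ on bounded orbits. If $\sigma\neq0$, we define
\begin{equation}
r=\frac m\sigma,\qquad R(\Omega)=1-2r(\Omega-1),\qquad Z=\frac Xv-R,\qquad v_{0}=v\,\Omega^{-r}.
\end{equation}
Using $m(1+2r)=r/s$, we obtain
\begin{equation}
(\ln\Omega)_{n}=\sigma Z,\qquad (\ln v_{0})_{n}=-\frac rs(\Omega-1),\qquad (\ln\varepsilon)_{n}=r\sigma_{0}(\Omega-1)-\mu Z.\label{n3}
\end{equation}
Moreover $R_{n}=2m\Omega(R-X/v)$. If $R\leq0$ at some point of a bounded orbit, $R$ would tend to $-\infty$. Hence $R>0$ on bounded orbits.

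\subsection{The case $\gamma\geq1/2$ with nondecreasing $c$}

Here $\sigma_{0}\geq0$ and $\mu\geq0$. Assume first that $\sigma\neq0$, and regard $\Omega=(v/v_{0})^{1/r}$ as a function of $v$ and $v_{0}$. Define
\begin{equation}
g(\Omega)=r\sigma_{0}(\Omega-1)-\mu R(\Omega),\qquad
U(v,v_{0})=-\frac1m\int_{v_{0}}^{v}g\big((\tilde v/v_{0})^{1/r}\big)\,d\tilde v .
\end{equation}
The function $U$ is homogeneous of degree one, and $(\ln v-\ln v_{0})_{n}=mZ$. With $X=v(R+Z)$ and (\ref{n3}), this yields
\begin{align}
U_{n}&=-\frac rs(\Omega-1)U-vgZ,\\
X(\ln\varepsilon)_{n}&=-\mu vZ^{2}+vgZ+r\sigma_{0}vR\,(\Omega-1).
\end{align}
Therefore the function
\begin{equation}
\mathcal L=X\ln\varepsilon-\int^{u}X^{2}\ln\psi\,du+U+s\sigma_{0}v_{0}
\end{equation}
satisfies
\begin{equation}
\mathcal L_{n}=X^{2}u_{n}\ln\frac{\varepsilon}{\psi}-\mu vZ^{2}+r(\Omega-1)\left[S(v,v_{0})-S(v_{0},v_{0})\right],\label{L1}
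\end{equation}
where $S=\sigma_{0}vR-U/s$, so that $S(v_{0},v_{0})=\sigma_{0}v_{0}$.

By (\ref{n1}), the first term of (\ref{L1}) is nonpositive and vanishes only if $u_{n}=0$. The second term is nonpositive. For the third we use $\partial_{v}(vR)=R-2\Omega$ and $r(\Omega-1)/(sm)=\Omega-R$, which give
\begin{equation}
\frac{\partial S}{\partial v}=\sigma_{0}(R-2\Omega)+\frac{g}{sm}=-\sigma_{0}\Omega-\frac{\mu R}{sm}.
\end{equation}
The function $R$ is affine in $\Omega$, and it is positive both at $1$ and at the current value of $\Omega$. Hence $\partial S/\partial v\leq0$ between $v_{0}$ and $v$. Since $r(\Omega-1)$ has the sign of $v-v_{0}$, the third term is nonpositive as well.

If $\sigma=0$, we replace $U+s\sigma_{0}v_{0}$ by $\mu v/m$. With $\Omega\equiv1$, eqs.~(\ref{n1}) and (\ref{n2}) give
\begin{equation}
\mathcal L_{n}=X^{2}u_{n}\ln\frac{\varepsilon}{\psi}-\mu\frac{(X-v)^{2}}{v}.
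\end{equation}
In both cases $\mathcal L$ is nonincreasing on bounded orbits, and it can be constant along one only if $u$ is constant.

\subsection{The case $\gamma<1/2$ with nonincreasing $G/c^{4}$}

Here $s>1/2$ and $\sigma\leq0$. By section \ref{PL} there is exactly one power law, which we mark with an asterisk. Put $w=v/v_{*}$, $E=\varepsilon/\varepsilon_{*}$ and $\Xi=X/X_{*}$. Then $y/y_{*}=Ew$ and
\begin{equation}
w_{n}=m(\Xi-\Omega w),\qquad (Ew)_{n}=E\,\Xi-Ew,\qquad E=\Omega^{s}w^{2s-1}.
\end{equation}
The function
\begin{equation}
V=Ew-\frac wm+\frac{s}{\varepsilon_{*}}\int_{u_{*}}^{u}(\Xi-1)\frac xu\,du
\end{equation}
has the derivative
\begin{equation}
V_{n}=(\Xi-1)\left(\frac{\psi}{\varepsilon_{*}}-1\right)+(\Omega-E)(w-1)+(\Omega-1).\label{V}
\end{equation}
Since $\varepsilon_{*}=\psi(u_{*})$, the first term is negative unless $u=u_{*}$. If $\sigma=0$, then $\Omega\equiv1$ and the other terms reduce to $(1-w^{2s-1})(w-1)\leq0$. In that case we take $\mathcal L=V$.

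Let $\sigma<0$. By concavity of $\Omega^{s}$ and $\Omega^{1-s}$,
\begin{align*}
\Omega-E&\geq\Omega-\Omega^{s}\geq(1-s)(\Omega-1)&&\text{if }w\leq1,\\
\Omega-E&\leq E(\Omega^{1-s}-1)\leq(1-s)E(\Omega-1)&&\text{if }w\geq1 .
\end{align*}
Put $w_{0}=v_{0}/v_{*}$, so that $Ew=w^{1/m}w_{0}^{-s/r}$. The two inequalities combine into
\begin{equation}
(\Omega-E)(w-1)\leq(\Omega-1)J(w,w_{0}),\qquad
J=(1-s)\times\begin{cases}w-1,&w\leq1,\\ (1-1/w)\,w^{1/m}w_{0}^{-s/r},&w\geq1.\end{cases}
\end{equation}
The function $J$ is continuous, and it is nondecreasing in $w$. Define $\Phi$ by $w_{0}\,d\Phi/dw_{0}=(s/r)[1+J(w_{0},w_{0})]$, and let $\mathcal L=V+\Phi(w_{0})$. From (\ref{n3}) and (\ref{V}),
\begin{equation}
\mathcal L_{n}\leq(\Xi-1)\left(\frac{\psi}{\varepsilon_{*}}-1\right)+(\Omega-1)\left[J(w,w_{0})-J(w_{0},w_{0})\right].
\end{equation}
As $r<0$, the factor $\Omega-1$ has the sign of $w_{0}-w$, so the last term is nonpositive. Once more, $\mathcal L$ is nonincreasing on bounded orbits, and it can be constant along one only if $u$ is constant.

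\subsection{Classification of the solutions}

The two cases above cover all exponents with $\mu\geq0$ or $\sigma\leq0$. Indeed, $\sigma\leq0$ implies $\mu\geq0$ when $s\leq1/2$, and $\mu\geq0$ implies $\sigma<0$ when $s>1/2$.

The future limit set of an admissible solution is compact, connected and invariant, and $\mathcal L$ is constant on it. Each orbit in it therefore has constant $u$ and is a power law by (P). There are at most two power laws, so the limit set is a single one. The same argument applies to the past limit set of a big bang solution. If the past and future limits agree, $\mathcal L$ is constant along the whole solution, which is then itself a power law. This proves the following.

\medskip
\noindent\textbf{Result C.} \emph{Let $c\propto t^{\mu}$ with $\mu>-1$, and let $G/c^{2}\propto t^{-2+1/(1-\gamma)}$. Suppose that $c$ is nondecreasing or that $G/c^{4}$ is nonincreasing. Then every admissible solution converges, in the variables $(h,y,u)$, to a power law. In particular, there is no admissible solution unless $F(u)=A/m$ has a root. If $\gamma\leq1/2$ or $\omega=1$, there is at most one big bang solution, and it is the power law. If $\gamma>1/2$ and $\omega<1$, every big bang solution is a power law or runs from one of the two power laws to the other.}

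\subsection{Failure of uniqueness and log-periodic solutions}

Let $\gamma>1/2$ and $\omega<1$. We saw in section \ref{PL} that there are two power laws whenever $A/m<F(u_{f})$. Both are big bang solutions, so the value $\gamma=1/2$ in Result C cannot be raised. We now show that the condition $\mu\geq0$ cannot be weakened either.

Fix $u_{*}\in(u_{f},\Gamma)$ and let $m$ vary, with $A=mF(u_{*})$. The point (\ref{eq}) then does not depend on $m$. In the variables $(\ln h,\ln y,\ln x)$, the linearization of (\ref{dim}) at this point is
\begin{equation}
\begin{pmatrix}m&-m/s&-m\\-1&0&-1\\-P&P&-Q\end{pmatrix},\qquad
P=\frac{\varphi(u_{*})}{sx_{*}^{2}},\qquad Q=\frac{1+u_{*}^{2}/(2\Gamma)}{sx_{*}u_{*}}.
\end{equation}
Its characteristic polynomial is $\zeta^{3}+a_{1}\zeta^{2}+a_{2}\zeta+a_{3}$, with
\begin{equation}
a_{1}=Q-m,\qquad a_{2}=P-m\left(P+Q+\frac1s\right),\qquad a_{3}=\frac ms\left[(1-2s)P-Q\right].
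\end{equation}
By (\ref{dF}), $d\ln F/du=(x/\varphi)[Q-(1-2s)P]$ at $u_{*}$. This is negative, so $a_{3}>0$.

The function $\Delta(m)=a_{1}a_{2}-a_{3}$ is quadratic in $m$, and $\Delta(0)=PQ>0$. At $\bar m=P/(P+Q+1/s)<1$ we have $a_{2}=0$, so $\Delta(\bar m)<0$. Hence $\Delta$ has exactly one zero $m_{H}$ in $(0,\bar m)$, and this zero is simple. There $a_{2}>0$ and $a_{1}=a_{3}/a_{2}>0$, and the eigenvalues are $-a_{1}$ and $\pm i\sqrt{a_{2}}$.

For $m$ near $m_{H}$, call the eigenvalues $\zeta_{0}$, $\zeta$ and $\bar\zeta$. Then $\Delta=-2\,\mathrm{Re}\,\zeta\,|\zeta+\zeta_{0}|^{2}$, so the complex pair crosses the imaginary axis with nonzero speed. By Hopf's theorem\cite{MM}, there are nonconstant periodic orbits arbitrarily close to the power law, for values of $m$ arbitrarily close to $m_{H}$. They are big bang solutions, and by (P) their $u$ is not constant.

Finally, fix $m\in(0,1)$ and let $u_{*}\to\Gamma$. Since $\varphi(\Gamma)>0$, $P$ grows like $x_{*}^{-2}$ and $Q$ like $x_{*}^{-1}$. Thus $\bar m\to1$ and $\Delta(m)/(PQ)\to1-m>0$, so eventually $m<m_{H}$. Hence $m_{H}\to1$, and we arrive at the last result.

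\medskip
\noindent\textbf{Result D.} \emph{Let $1/2<\gamma<1$ and $0\leq\omega<1$. There are exponents $\mu<0$, arbitrarily close to $0$, and laws $c\propto t^{\mu}$, $G/c^{2}\propto t^{-2+1/(1-\gamma)}$, that admit a big bang solution in which $\Pi/\rho$ is a nonconstant periodic function of $\ln t$.}

\section{Conclusions\label{CON}}

Uniqueness in the full causal model with varying ``constants'' requires neither the hypothesis $\Pi\propto\rho$ nor a symmetry of the field equations. It holds for all $G(t)$ and $c(t)$ obeying (\ref{hyp}), among all ever-expanding big bang solutions with $|\Pi|\leq\rho/2$. When $G$ and $c$ are powers of $t$, the unique solution inherits their scale invariance. This explains why dimensional analysis finds it.

The convergence proved here is conditional on admissibility. Step 1 of section \ref{COMP} shows that, for given $\rho$ and $\Pi<0$ at one instant, at most one value of $H$ leads to permanent expansion with $|\Pi|\leq\rho/2$. This amounts to fixing the integration constant in $\Lambda$. For constant $G$ and $c$ it is the choice $\Lambda=0$, and one returns to the model with $\gamma=1/2$ solved in Ref.~\onlinecite{CJ}.

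Far from equilibrium the transport equation is only phenomenological, but it shows two sharp thresholds for non-stiff fluids. For constant or growing $c$, uniqueness holds for every $k$ exactly when $\gamma\leq1/2$. For $\gamma>1/2$, all admissible solutions converge to a power law when $\mu\geq0$, and this fails for some $\mu<0$ arbitrarily close to zero.

Two questions remain open. We do not claim that $1/2$ is the largest possible constant in the first part of Result A. Also, when $c$ decreases and $G/c^{4}$ increases, we have not classified the solutions outside the range of Result A. In particular, we do not know whether log-periodic solutions exist there for $\gamma\leq1/2$.

\end{document}
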